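\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmw}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{corw}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\oHom}{\operatorname{\overline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\uM}{\underline{\M}}
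\newcommand{\oM}{\overline{\M}}
\newcommand{\Omegab}{\overline{\Omega}}
\newcommand{\svecv}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\svech}[2]{\left(\begin{smallmatrix}#1&#2\end{smallmatrix}\right)}

\begin{document}

\title[Quotients of exact categories by rigid subcategories]{Quotients of exact
categories by rigid subcategories via four-term exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet and Liu attached to a rigid subcategory $\M$ of an exact category two
subquotients, and proved that they are equivalent to $\mod\uM$ and $\mod\oM$. We give
a short proof of both equivalences. In each case, full faithfulness is the exactness
of one sequence of four abelian groups. For the first equivalence, this is a piece of
the long exact sequence of $\Ext$. For the second, it is a piece of the
kernel-cokernel sequence of a composite.
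\end{abstract}

\keywords{exact category, rigid subcategory, ideal quotient, finitely presented
module, Yoneda's lemma}

\maketitle

\section{Introduction}

Factoring a cluster tilting subcategory out of a triangulated category produces a
module category. This was shown, in increasing generality, by Buan-Marsh-Reiten
\cite{BMR}, Keller-Reiten \cite{KR} and Koenig-Zhu \cite{KZ}, and extended to rigid
subcategories by Iyama-Yoshino \cite{IY}. The counterpart for exact categories is due
to Demonet-Liu \cite{DL}. The purpose of this note is to give a simpler proof of their
theorem.

Consider an exact category $\B$, with projectives $\cP$ and injectives $\cI$, and a
subcategory $\M$ which is \emph{rigid}, that is, $\Ext^1(M,M')=0$ for all
$M,M'\in\M$. Write $\uM=\M/[\cP]$ when $\cP\subseteq\M$, and $\oM=\M/[\cI]$ when
$\cI\subseteq\M$. An object $X$ belongs to $\M_L$ if there is a short exact sequence
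\begin{equation}\label{L}
0\to X\xrightarrow{d^0}M^0\xrightarrow{d^1}M^1\to0\qquad(M^0,M^1\in\M),
\end{equation}
and to $\M_R$ if there is a short exact sequence
\begin{equation}\label{R}
0\to M_1\xrightarrow{d_1}M_0\xrightarrow{d_0}X\to0\qquad(M_0,M_1\in\M).
\end{equation}
The cokernels of inflations from objects of $\M$ to injective objects form a
subcategory $\Omegab\M$. We prove the following in Theorems \ref{thmL} and
\ref{thmR}.

\begin{thmw}[{\cite[Theorems 3.2 and 3.5]{DL}}]
Let $\M$ be a rigid subcategory of an exact category $\B$.
\begin{enumerate}
\item If $\B$ has enough projectives and $\cP\subseteq\M$, then the functor
$H\colon X\mapsto\Ext^1(-,X)|_\M$ induces an equivalence $\M_L/[\M]\simeq\mod\uM$.
\item If $\B$ has enough injectives and $\cI\subseteq\M$, then the functor
$K\colon X\mapsto\oHom(-,X)|_\M$ induces an equivalence
$\M_R/[\Omegab\M]\simeq\mod\oM$.
\end{enumerate}
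\end{thmw}

Its best known consequence is recalled in Corollary \ref{ct}:

\begin{corw}[\cite{DL}]
If $\B$ has enough projectives and injectives and $\M$ is cluster tilting, then
$\B/[\M]$ is equivalent to the abelian category $\mod\uM$.
\end{corw}

The theorem has been reproved and generalized several times: see Lin-Zhang
\cite{LZ} for one-sided triangulated categories, and Zhou-Zhu \cite{ZZ},
Huerta-Mendoza-S\'aenz-Santiago \cite{HMSS} and Zhang-Shi-Liu-Wang-Wei \cite{ZSLWW}
for extriangulated ones. In \cite{DL}, and again in \cite{ZSLWW}, fullness is proved
by resolving both $X$ and $Y$ and lifting a morphism $HX\to HY$ to the two
presentations. The resulting square commutes only in the stable category, so it has
to be corrected before it gives a morphism of short exact sequences. Faithfulness is
a separate diagram chase. Lin \cite{Lin1,Lin2} takes another route: he describes
module categories as quotients of categories of morphisms, and then compares these
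with the subquotients above.

Here only $X$ is resolved. The module $HX$ is generated by the class $\delta$ of
\eqref{L}, and $KX$ is generated by $\overline{d_0}$. By Yoneda's lemma, evaluation at
the generator identifies $\Hom(HX,HY)$ and $\Hom(KX,KY)$ with the kernels of the last
maps in
\begin{gather}
\Hom(M^0,Y)\to\Hom(X,Y)\to\Ext^1(M^1,Y)\to\Ext^1(M^0,Y),\label{fourL}\\
\Hom(N,Y)\to\Hom(X,Y)\to\oHom(M_0,Y)\to\oHom(M_1,Y),\label{fourR}
\end{gather}
where $N\in\Omegab\M$ is a cosyzygy of $M_1$. Both sequences are exact for standard
reasons. Exactness at the third term is fullness, and exactness at the second term is
faithfulness. Thus no morphism of presentations or of short exact sequences is
constructed, nothing has to be corrected, and no auxiliary category is needed. The
argument also computes $\Hom(HX,HY)$ and $\Hom(KX,KY)$ for \emph{every} $Y\in\B$.

Combining Yoneda's lemma with the long exact sequence of $\Ext$ is not a new idea. It
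is how Martsinkovsky \cite[Theorem 6]{Ma} proves the theorem of Hilton-Rees \cite{HR}
on natural transformations between $\Ext$ functors, and it is applied to the defect of
an arbitrary short exact sequence in \cite{SA}. Our observation is that it survives
restriction to a rigid subcategory, and that \eqref{fourR} allows the second
equivalence to be treated in the same way. The functors $H$ and $K$, their
presentations, the object $N$ and the short density arguments come from \cite{DL}. We
prove all that we need about them.

Section 2 fixes conventions and records some standard facts. The theorem is proved in
Section 3, and Section 4 gives two examples.

\section{Preliminaries}

\subsection{Exact categories}

We write $\Hom$ and $\Ext^1$ for $\Hom_\B$ and $\Ext^1_\B$. Subcategories are full and
closed under finite direct sums, but need not be closed under direct summands. For a
subcategory $\C$, the ideal of morphisms factoring through an object of $\C$ is
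denoted by $[\C]$. We put $\uHom=\Hom/[\cP]$ and $\oHom=\Hom/[\cI]$, and write
$\underline f$ and $\overline f$ for the classes of a morphism $f$. We use three
elementary facts.

\smallskip
\noindent\textbf{(E1)} A short exact sequence $0\to A\to B\to C\to0$ with class
$\delta\in\Ext^1(C,A)$ gives, for each $Y\in\B$, exact sequences
\begin{gather*}
0\to\Hom(Y,A)\to\Hom(Y,B)\to\Hom(Y,C)\to\Ext^1(Y,A)\to\Ext^1(Y,B),\\
0\to\Hom(C,Y)\to\Hom(B,Y)\to\Hom(A,Y)\to\Ext^1(C,Y)\to\Ext^1(B,Y),
\end{gather*}
with connecting maps $g\mapsto g^*\delta$ and $f\mapsto f_*\delta$ respectively (see
for instance \cite[Corollary 3.12]{NP}).

\smallskip
\noindent\textbf{(E2)} Composites of inflations are inflations. If $j\colon A\to J$ is
an inflation, then so is $\svecv{d}{j}\colon A\to B\oplus J$ for any $d\colon A\to B$.
Dually, if $p\colon P\to C$ is a deflation, then so is
$\svech{d}{p}\colon B\oplus P\to C$ for any $d\colon B\to C$
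\cite[Definition 2.1 and Proposition 2.12]{Bu}.

\smallskip
\noindent\textbf{(E3)} If $i\colon A\to I$ is an inflation with $I$ injective, then
$\oHom(A,Y)$ is the cokernel of $-\circ i\colon\Hom(I,Y)\to\Hom(A,Y)$. Indeed, every
morphism from $A$ to an injective object factors through $i$.

\subsection{Modules over additive categories}

A \emph{module} over an additive category $\C$ is a contravariant additive functor
from $\C$ to abelian groups; these form $\Mod\C$. Given a morphism $d\colon C_1\to C_0$
of $\C$, a module $A$ and an element $\xi\in A(C_0)$, we say that $(d,\xi)$
\emph{presents} $A$ if
\[
\Hom_\C(-,C_1)\xrightarrow{d\circ-}\Hom_\C(-,C_0)
\xrightarrow{g\mapsto A(g)(\xi)}A\to0
\]
is exact. By Yoneda's lemma, the modules presented by some pair are exactly the
finitely presented ones; they form $\mod\C$. Isomorphic arrows $d$ present isomorphic
modules. (In \cite{DL}, $\B$ is also $\Hom$-finite over a field and modules take values
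in finite-dimensional vector spaces. This gives the same category $\mod\C$.)

\begin{lem}\label{yoneda}
If $(d,\xi)$ presents $A$, then for every module $A'$, the map
$\alpha\mapsto\alpha(\xi)$ is an isomorphism from $\Hom(A,A')$ to the kernel of
$A'(d)\colon A'(C_0)\to A'(C_1)$.
\end{lem}

\begin{proof}
Apply $\Hom(-,A')$ to the presentation and use Yoneda's lemma.
\end{proof}

We also need the middle of the classical kernel-cokernel sequence.

\begin{lem}\label{kercoker}
Homomorphisms of abelian groups $U\xrightarrow{u}V\xrightarrow{v}W$ give an exact
sequence
\[
\Ker vu\xrightarrow{u}\Ker v\to\Coker u\xrightarrow{v}\Coker vu.
\]
\end{lem}

\begin{proof}
For $x\in U$ and $y\in V$, we have $u(x)\in\Ker v$ if and only if $x\in\Ker vu$, and
$v(y)=vu(x)$ if and only if $y-u(x)\in\Ker v$.
\end{proof}

\section{Main results}

Throughout this section, $\M$ is a rigid subcategory of $\B$.

\subsection{The quotient of $\M_L$ by $\M$}

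Suppose that $\B$ has enough projectives and that $\cP\subseteq\M$. Since $\Ext^1(-,X)$
vanishes on $\cP$, the formula $HX=\Ext^1(-,X)|_\M$ defines an additive functor
$H\colon\B\to\Mod\uM$. By rigidity, $H$ vanishes on $\M$.

\begin{thm}\label{thmL}
For $X\in\M_L$ and $Y\in\B$, the map $f\mapsto Hf$ induces an isomorphism
\[
\Hom(X,Y)/[\M](X,Y)\simeq\Hom(HX,HY).
\]
Moreover, $H$ induces an equivalence $\M_L/[\M]\simeq\mod\uM$.
\end{thm}

\begin{proof}
Take any sequence \eqref{L} for $X$, and let $\delta\in\Ext^1(M^1,X)$ be its class.

$\bullet$~\emph{Presentation.} For $M\in\M$, rigidity and (E1) give an exact sequence
\[
\Hom(M,M^0)\to\Hom(M,M^1)\xrightarrow{g\mapsto g^*\delta}\Ext^1(M,X)\to0.
\]
Its second map kills $[\cP](M,M^1)$, so it stays exact when $\Hom$ is replaced by
$\uHom$. Hence $(\underline{d^1},\delta)$ presents $HX$, and $HX\in\mod\uM$.

$\bullet$~\emph{Morphisms.} By (E1), the sequence
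\[
\Hom(M^0,Y)\xrightarrow{-\circ d^0}\Hom(X,Y)\xrightarrow{f\mapsto f_*\delta}
\Ext^1(M^1,Y)\xrightarrow{(d^1)^*}\Ext^1(M^0,Y)
\]
is exact. Lemma \ref{yoneda} identifies $\Hom(HX,HY)$ with the kernel of the last map,
and $Hf$ with $f_*\delta$. So $f\mapsto Hf$ is surjective, and $Hf=0$ forces $f$ to
factor through $M^0\in\M$. Conversely, $H$ kills $[\M]$.

$\bullet$~\emph{Density.} Let $A\in\mod\uM$ be presented by the class of a morphism
$d\colon M'\to M$ of $\M$, and choose a deflation $p\colon P\to M$ with $P\in\cP$. By
(E2), $\svech{d}{p}\colon M'\oplus P\to M$ is a deflation, so it has a kernel
$X'\in\M_L$. As $P$ is zero in $\uM$, this deflation is isomorphic there to
$\underline d$. The first step now gives $HX'\simeq A$.
\end{proof}

\subsection{The quotient of $\M_R$ by $\Omegab\M$}

Suppose now that $\B$ has enough injectives and that $\cI\subseteq\M$, so that
$\Omegab\M\subseteq\M_R$. The formula $KX=\oHom(-,X)|_\M$ defines an additive functor
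$K\colon\B\to\Mod\oM$.

\begin{thm}\label{thmR}
For $X\in\M_R$ and $Y\in\B$, the map $f\mapsto Kf$ induces an isomorphism
\[
\Hom(X,Y)/[\Omegab\M](X,Y)\simeq\Hom(KX,KY).
\]
Moreover, $K$ induces an equivalence $\M_R/[\Omegab\M]\simeq\mod\oM$.
\end{thm}

\begin{proof}
Take any sequence \eqref{R} for $X$.

$\bullet$~\emph{Presentation.} For $M\in\M$, rigidity and (E1) give an exact sequence
\[
\Hom(M,M_1)\to\Hom(M,M_0)\to\Hom(M,X)\to0.
\]
In particular, morphisms from injectives to $X$ lift along $d_0$, so the second map
sends $[\cI](M,M_0)$ onto $[\cI](M,X)$. The sequence therefore stays exact when $\Hom$
is replaced by $\oHom$. Hence $(\overline{d_1},\overline{d_0})$ presents $KX$, and
$KX\in\mod\oM$. Taking $M_0$ injective shows that $K$ vanishes on $\Omegab\M$.

$\bullet$~\emph{Morphisms.} Choose an inflation $i\colon M_0\to I$ with $I\in\cI$. The
inflation $id_1$ has a cokernel $N\in\Omegab\M$, and $i$ induces a morphism
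$n\colon X\to N$ between the cokernels of $d_1$ and $id_1$. Consider
\[
\Hom(I,Y)\xrightarrow{u=-\circ i}\Hom(M_0,Y)\xrightarrow{v=-\circ d_1}\Hom(M_1,Y).
\]
The universal property of cokernels gives $\Ker vu=\Hom(N,Y)$ and $\Ker v=\Hom(X,Y)$,
and (E3) gives $\Coker u=\oHom(M_0,Y)$ and $\Coker vu=\oHom(M_1,Y)$. So Lemma
\ref{kercoker} is the exact sequence
\[
\Hom(N,Y)\xrightarrow{-\circ n}\Hom(X,Y)\xrightarrow{f\mapsto\overline{fd_0}}
\oHom(M_0,Y)\xrightarrow{-\circ\overline{d_1}}\oHom(M_1,Y).
\]
Lemma \ref{yoneda} identifies $\Hom(KX,KY)$ with the kernel of the last map, and $Kf$
with $\overline{fd_0}$. So $f\mapsto Kf$ is surjective, and $Kf=0$ forces $f$ to factor
through $N\in\Omegab\M$. Conversely, $K$ kills $[\Omegab\M]$.

$\bullet$~\emph{Density.} Let $A\in\mod\oM$ be presented by the class of a morphism
$d\colon M'\to M$ of $\M$, and choose an inflation $j\colon M'\to J$ with $J\in\cI$. By
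(E2), $\svecv{d}{j}\colon M'\to M\oplus J$ is an inflation, so it has a cokernel
$X'\in\M_R$. As $J$ is zero in $\oM$, this inflation is isomorphic there to
$\overline d$. The first step now gives $KX'\simeq A$.
\end{proof}

This completes the proof of the theorem of the introduction.

\subsection{Case of cluster tilting subcategories}

For completeness, we derive the abelian quotients; the arguments of this subsection
are those of \cite{DL}. Suppose that $\B$ has enough projectives and injectives.
Recall that $\M$ is \emph{cluster tilting} if it is contravariantly and covariantly
finite and
\[
\M=\{X\mid\Ext^1(X,\M)=0\}=\{X\mid\Ext^1(\M,X)=0\}.
\]
It then contains $\cP$ and $\cI$.

\begin{cor}\label{ct}
If $\M$ is contravariantly finite and contains $\cP$, then $\M_L/[\M]$ is abelian. If
$\M$ is cluster tilting, then moreover $\M_L=\B$, so that $\B/[\M]\simeq\mod\uM$.
\end{cor}

\begin{proof}
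The finitely presented modules over an additive category with weak kernels form an
abelian category \cite{Au,Fr}, so we look for weak kernels in $\uM$. As in the density
step of Theorem \ref{thmL}, any morphism of $\uM$ is isomorphic to $\underline{d^1}$
for some sequence \eqref{L}. Let $a\colon M'\to X$ be a right $\M$-approximation.
Suppose that $h\colon M\to M^0$ is a morphism of $\M$ with $d^1h\in[\cP]$. Since $d^1$
is a deflation, $d^1h=d^1h'$ for some $h'\in[\cP]$. Then $h-h'$ factors through $d^0$,
hence through $d^0a$. So $\underline{d^0a}$ is a weak kernel of $\underline{d^1}$.

Now let $\M$ be cluster tilting and $X\in\B$. By (E2), a left $\M$-approximation of $X$
and an inflation of $X$ into an injective combine into an inflation $X\to M^0$ which
is again a left $\M$-approximation. Its cokernel $C$ satisfies $\Ext^1(C,\M)=0$ by
(E1). Hence $C\in\M$ and $X\in\M_L$.
\end{proof}

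\section{Examples}

The object $Y$ is arbitrary in Theorems \ref{thmL} and \ref{thmR}. Our first example
shows that $X$ cannot be.

\begin{exm}
Let $\Lambda$ be the path algebra of $1\to2\to3\to4$ over a field $k$, modulo the paths
of length two, and let $\B=\mod\Lambda$. The indecomposable modules are the simples
$S_1,\dots,S_4$ and the projective-injectives $P_1,P_2,P_3$, which fit in short exact
sequences
\[
0\to S_{i+1}\to P_i\to S_i\to0\qquad(i=1,2,3).
\]
Moreover, $S_4$ is projective and $S_1$ is injective. The only indecomposable $Y$ with
$\Ext^1(S_1,Y)\neq0$ is $S_2$. Hence $\M=\add(\Lambda\oplus S_1)$ is rigid, and it
contains $\cP$ and $\cI$. We have $\uM=\add S_1$, $\oM=\add S_4$ and
$\Omegab\M=\add(P_1\oplus P_2\oplus P_3\oplus S_1\oplus S_3)$. Both subquotients are
thus equivalent to $\mod k$, with simple objects $S_2$ and $S_4$ respectively.

On the other hand, $HS_3=0$ although the identity of $S_3$ is not in $[\M]$, and
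$KS_2=0$ although the identity of $S_2$ is not in $[\Omegab\M]$. So the first formula
fails for $X=Y=S_3$, and the second for $X=Y=S_2$.
\end{exm}

\begin{exm}
The proof of Theorem \ref{thmL} never uses the injectivity of the first maps in (E1).
The rest of (E1), and (E2), hold in any extriangulated category
\cite[Corollaries 3.12 and 3.16]{NP}. The same proof therefore gives the extriangulated
version of the first equivalence, due to Zhou-Zhu \cite[Theorem 3.4]{ZZ}. For a
triangulated category, $\cP=0$ and $\M_L=\M[-1]*\M$, and one recovers the equivalence
$(\M[-1]*\M)/[\M]\simeq\mod\M$ of Iyama-Yoshino \cite{IY}. By contrast, the proof of
Theorem \ref{thmR} uses actual cokernels, and we claim it only for exact categories.
\end{exm}

\begin{thebibliography}{ZSLWW}

\bibitem[Au]{Au} M.~Auslander, \emph{Coherent functors}, Proc. Conf. Categorical
Algebra (La Jolla, 1965), Springer, 1966, 189--231.

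\bibitem[BMR]{BMR} A.~B.~Buan, R.~Marsh and I.~Reiten, \emph{Cluster-tilted algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 323--332.

\bibitem[B\"u]{Bu} T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28}
(2010), 1--69.

\bibitem[DL]{DL} L.~Demonet and Y.~Liu, \emph{Quotients of exact categories by cluster
tilting subcategories as module categories}, J. Pure Appl. Algebra \textbf{217}
(2013), 2282--2297; arXiv:1208.0639.

\bibitem[Fr]{Fr} P.~Freyd, \emph{Representations in abelian categories}, Proc. Conf.
Categorical Algebra (La Jolla, 1965), Springer, 1966, 95--120.

\bibitem[HR]{HR} P.~J.~Hilton and D.~Rees, \emph{Natural maps of extension functors
and a theorem of R.~G.~Swan}, Proc. Cambridge Philos. Soc. \textbf{57} (1961),
489--502.

\bibitem[HMSS]{HMSS} M.~Y.~Huerta, O.~Mendoza, C.~S\'aenz and V.~Santiago,
\emph{Quotient categories with exact structure from $(n+2)$-rigid subcategories in
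extriangulated categories}, arXiv:2309.14576.

\bibitem[IY]{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories
and rigid Cohen-Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem[KR]{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein
and stably Calabi-Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem[KZ]{KZ} S.~Koenig and B.~Zhu, \emph{From triangulated categories to abelian
categories: cluster tilting in a general framework}, Math. Z. \textbf{258} (2008),
143--160.

\bibitem[L1]{Lin1} Z.~Lin, \emph{Abelian quotients of the categories of short exact
sequences}, arXiv:1802.03683.

\bibitem[L2]{Lin2} Z.~Lin, \emph{Abelian quotients arising from extriangulated
categories via morphism categories}, arXiv:2007.15806.

\bibitem[LZ]{LZ} Z.~Lin and Y.~Zhang, \emph{Quotients of one-sided triangulated
categories by rigid subcategories as module categories}, arXiv:1302.2062.

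\bibitem[Ma]{Ma} A.~Martsinkovsky, \emph{On direct summands of homological functors on
length categories}, arXiv:1305.1914.

\bibitem[NP]{NP} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin
cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg.
\textbf{60} (2019), 117--193.

\bibitem[SA]{SA} \emph{Stabilized adjunctions, Hilton--Rees completion, and
Auslander--Reiten duality}, preprint (2026), arXiv:2612.09969.

\bibitem[ZSLWW]{ZSLWW} P.~Zhang, Y.~Shi, D.~Liu, L.~Wang and J.~Wei, \emph{Quotients
of extriangulated categories induced by selforthogonal subcategories},
arXiv:2408.14098.

\bibitem[ZZ]{ZZ} P.~Zhou and B.~Zhu, \emph{Cluster-tilting subcategories in
extriangulated categories}, Theory Appl. Categ. \textbf{34} (2019), 221--242.

\end{thebibliography}

\end{document}
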